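\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Walks with loops and the dual canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15B48; Secondary 05C50, 05E10, 17B37, 60J10}
\keywords{Total positivity, planar network, dual canonical basis, immanant, hitting probability}

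\begin{abstract}
Fomin proved that the minors of the walk matrix of a planar network, with sources on one side and sinks on the other, have nonnegative coefficients as power series in the edge weights, even if the network has directed cycles. Minors are the degree one elements of the dual canonical basis of the Grassmannian. We prove the same positivity for the whole basis, and for every way of interlacing sources with sinks. Consequently, Kazhdan--Lusztig immanants, irreducible character immanants and Pfaffians of planar walk matrices and hitting matrices have nonnegative coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
\small\textsl{You never can tell with paw-marks.}\\
A.~A.~Milne \cite[Chapter~III]{Milne}
\end{flushright}

\medskip

Imagine a garden under fresh snow, with gates $a_1,\dots,a_k$ on its west side and $b_1,\dots,b_k$ on its east side, both numbered from north to south. One walker enters at each western gate. The walkers move independently, following the same Markov chain on a planar directed graph, and each leaves by a different eastern gate. We arrive afterwards. The tracks tell us how many times each edge was used, but not by whom. What do we know about the permutation $\sigma$ such that the walker from $a_i$ left by~$b_{\sigma(i)}$?

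A theorem of Fomin \cite{Fomin} says that, whatever the tracks, $\sigma$ is at least as likely to be even as odd. In algebraic terms, let $W(a,b)$ be the generating function of walks from $a$ to $b$, with one variable for each edge. Then every minor of the matrix $(W(a_i,b_j))$ has nonnegative coefficients. If the graph is acyclic, much more is known: the conditional law of $\sigma$ is a nonnegative combination of the $k!$ functions $\sigma\mapsto P_{\sigma,\tau}(1)$, where the $P_{\sigma,\tau}$ are Kazhdan--Lusztig polynomials. The proof goes through the vertices in an order compatible with the edges, so it breaks down when a walker can go round in circles.

We show that the conclusion remains true in the presence of cycles. For example, given the tracks, every irreducible character $\chi$ of $S_k$ satisfies
\[
\mathbb{E}\,\chi(\sigma)\ \geq\ \chi(\id)\,\mathbb{E}\sgn(\sigma)\ \geq\ 0 .
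\]
The second inequality is Fomin's.

Our main result, Theorem~\ref{th:main}, is more general. Place $k$ sources and $n-k$ sinks on the boundary of a planar network \emph{in any order}, and regard the series $W(a,b)$ as the affine coordinates of a point of the Grassmannian $\mathrm{Gr}(k,n)$. Then \emph{the value of every element of the dual canonical basis at this point is a power series with nonnegative integer coefficients.} Fomin's positivity theorem is the case in which the basis element has degree one and the sources are not interlaced with the sinks. For interlaced terminals, degree one already yields something else: the Pfaffian $\Pf(W(t_i,t_j))_{i<j}$ has nonnegative coefficients for any boundary vertices $t_1,\dots,t_{2m}$ in circular order.

The difficulty lies in the operation that creates cycles, which feeds a sink back into a neighboring source. Its infinitesimal generator is a sum $\partial^++\partial^-$ of two derivations, whereas the Chevalley generator, to which Lusztig's positivity theorems apply, is the difference $\partial^+-\partial^-$. We prove that each of $\partial^+$ and $\partial^-$ is nonnegative in a suitable basis. For $\partial^-$, the proof differentiates an identity in the quantum Grassmannian at $q=1$.

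In two respects we obtain less than \cite{Fomin} does for minors. We do not describe the coefficients as numbers of families of walks. We also need an actual planar embedding, while a crossing condition on walks suffices for minors.

Section~\ref{sec:networks} fixes notation, and Section~\ref{sec:earlier} surveys earlier work. Section~\ref{sec:canonical} collects the facts on canonical bases that we use. Sections~\ref{sec:stable} and~\ref{sec:feedback} construct the basis just mentioned and prove the positivity of feedback (Theorem~\ref{th:feedback}). The main theorem and its corollaries occupy Section~\ref{sec:walk}. Section~\ref{sec:hitting} turns to hitting matrices and Markov chains.

\section*{Acknowledgments}
Several ideas are borrowed. Deducing positivity from the action of Chevalley generators on the canonical basis is Lusztig's method \cite{LTP}. Building a network by adding edges at the boundary, and replacing a vertex by a directed cycle, are devices from Postnikov's theory \cite{Postnikov}. Section~\ref{sec:stable} is an elementary relative of the work on real basis elements and localization in \cite{KKKO,KKOP}. The inequality behind Theorem~\ref{th:feedback} was suggested by the exact sequences and nilpotency bounds of categorical $\mathfrak{sl}_2$-actions \cite{CR,KK}, although the proof uses no categories. Lemma~\ref{lem:bracket} computes an instance of the standard Poisson bracket, which was related to planar networks in \cite{GSV}.

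\section{Planar networks and Pl\"ucker coordinates}
\label{sec:networks}

A \emph{planar network} $\Gamma$ is a directed graph drawn without crossings in a closed disk, with an indeterminate $w_e$ attached to each edge~$e$. Cycles, loops and multiple edges are allowed. If $\Gamma$ is infinite, we only require such a drawing for each finite subgraph. The weight $w(\pi)$ of a walk $\pi$ is the product of the $w_e$ along it, and $W(p,p')$ is the sum of the weights of all walks from $p$ to~$p'$. For power series $g$ and $h$, we write $g\succeq h$ if $g-h$ has nonnegative coefficients.

Fix vertices $t_1,\dots,t_n$ on the boundary circle, in clockwise order. We call them \emph{terminals}, and we allow consecutive terminals to coincide. Fix also a $k$-element subset $I\subset[n]=\{1,\dots,n\}$. The terminals indexed by $I$ are \emph{sources} and the others are \emph{sinks}; these words place no restriction on the incident edges. The \emph{walk matrix} is
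\[
W_I=\bigl(W(t_a,t_b)\bigr)_{a\in I,\ b\notin I}\,.
\]

Let $R=\bigoplus_{d\geq0}R_d$ be the real homogeneous coordinate ring of $\mathrm{Gr}(k,n)$. It is a domain, generated by the Pl\"ucker coordinates $\Delta_J$, where $J\subset[n]$ and $|J|=k$. We write $I-a+b$ for $(I\setminus\{a\})\cup\{b\}$. The degree zero part of $R[\Delta_I^{-1}]$ is the polynomial ring
\[
\cA_I=\RR[x_{ab}: a\in I,\ b\notin I],\qquad x_{ab}=\Delta_{I-a+b}/\Delta_I\,.
\]
Define $\phi=\phi_I:R\to\cA_I$ by $\phi(G)=G/\Delta_I^d$ for $G\in R_d$. This ring homomorphism is surjective, and it is injective on each $R_d$. By \cite[Proposition~5.2]{Postnikov},
\begin{equation}
\label{eq:xing}
\phi(\Delta_J)=\sum_{\kappa}(-1)^{\mathrm{cr}(\kappa)}\prod_{a\in I\setminus J}x_{a,\kappa(a)}\,.
\end{equation}
Here $\kappa$ runs over the bijections $I\setminus J\to J\setminus I$, and $\mathrm{cr}(\kappa)$ is the number of crossing pairs among the chords $\{a,\kappa(a)\}$ of a circle labelled by~$[n]$. For $f\in\cA_I$, the series $f(W_I)$ is obtained by substituting $W(t_a,t_b)$ for~$x_{ab}$.

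We call the terminals \emph{separated} if $n=2k$ and $I=[k]$. In that case we put
\[
a_i=t_{k+1-i},\qquad b_j=t_{k+j},\qquad z_{ij}=x_{k+1-i,\,k+j},\qquad W_{A,B}=(W(a_i,b_j)).
\]
Crossings then become inversions, so the $\phi(\Delta_J)$ are the minors of $z=(z_{ij})$.

\begin{example}
\label{ex:triangle}
Let $\Gamma$ be a directed triangle $p_1\to p_2\to p_3\to p_1$, and let $T$ be the product of its three weights. Put $t_{2i-1}=t_{2i}=p_i$ and $I=\{2,4,6\}$. Five terms of $\phi(\Delta_{135})$ have the sign $+$ and one has the sign $-$, so this polynomial is not a determinant. Its value at $W_I$ is
\[
\frac{1+4T-T^2}{(1-T)^3}=1+7T+17T^2+31T^3+\cdots.
\]
\end{example}

\section{Minors and immanants}
\label{sec:earlier}

The results recalled here are not used in the proof of the main theorem. We need them for its corollaries and for comparison. Let $\mathrm{LE}(\pi)$ be the path obtained from a walk $\pi$ by erasing its loops in the order in which they close.

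\begin{theorem}[{Fomin \cite[Theorems 6.1 and 6.4]{Fomin}}]
\label{th:fomin}
For separated terminals, $\det W_{A,B}$ is the sum of $w(\pi_1)\cdots w(\pi_k)$ over all families of walks $\pi_i$ from $a_i$ to $b_i$ such that $\pi_j$ avoids $\mathrm{LE}(\pi_i)$ whenever $i<j$. Consequently, all minors of $W_{A,B}$ are $\succeq0$.
\end{theorem}

For $\sigma\in S_k$, write $z^\sigma=z_{1,\sigma(1)}\cdots z_{k,\sigma(k)}$. The elements $C_\tau=\sum_{\sigma}P_{\sigma,\tau}(1)\,\sigma$ form the Kazhdan--Lusztig basis of $\ZZ[S_k]$. The \emph{Kazhdan--Lusztig immanants} $\Imm_\tau$ of Rhoades and Skandera \cite{RS2} are determined by
\begin{equation}
\label{eq:imm}
\sum_{\sigma\in S_k}z^\sigma\,\sigma=\sum_{\tau\in S_k}\Imm_\tau(z)\,C_\tau\,.
\end{equation}
In particular, $\Imm_{\id}=\det$. The following polynomials are known to be nonnegative linear combinations of the $\Imm_\tau$:
\begin{itemize}
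\item[(K1)] $\sum_\sigma\chi(\sigma)z^\sigma-\chi(\id)\det z$, for every irreducible character $\chi$ of $S_k$ (Haiman \cite[Lemma~1.1]{Haiman});
\item[(K2)] every linear combination of products of two complementary minors that is nonnegative on all totally nonnegative matrices \cite{RS1,RS2};
\item[(K3)] the monomial immanants of hook shape (McNulty \cite{McNulty}).
\end{itemize}

For \emph{acyclic} networks, the coefficientwise positivity of character immanants comes from the work of Goulden and Jackson \cite{GJ}, Greene \cite{Greene} and Stembridge \cite{Stembridge}; see \cite{Pylyavskyy} for a recent account. Their method writes each coefficient of the left side of (\ref{eq:imm}) as a positive multiple of a product of sums over parabolic subgroups. It also applies to the $\Imm_\tau$ \cite{RS2}.

For networks with cycles, the later work known to us goes in other directions. Talaska \cite{Talaska2} gave a rational formula for minors. Carrozza and Tanasa \cite{CT} and Biesel \cite{Biesel} wrote sums of minors as Pfaffians. Arista and O'Connell \cite{AO} found a version of Theorem~\ref{th:fomin} on the cylinder. Kenyon and Wilson \cite{KW1,KW2} and Karrila, Kyt\"ol\"a and Peltola \cite{KKP} computed connection probabilities for spanning forests of undirected planar graphs. Postnikov \cite{Postnikov} allowed interlaced terminals and obtained points of the totally nonnegative Grassmannian; see also \cite{Talaska1}. The dual canonical basis is nonnegative at such points \cite{LTP,Lam}. However, Postnikov counts each walk with a sign given by its winding number, so his matrix differs from~$W_I$.

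For nonnegative \emph{numerical} weights, the inequality $\Imm_\tau(W_{A,B})\geq0$ follows from Theorem~\ref{th:fomin} and \cite{RS2}. There is no such implication for coefficients.

\begin{example}
\label{ex:notformal}
Let $p=t(1+t)^2$ and
\[
z=\begin{pmatrix}1&1&1\\ 1&1+p&1+p+t\\ 1&1+p+t&2+p+t+t^2\end{pmatrix}.
\]
The $2\times2$ minors take the values $p$, $p+t$, $t$, $1+p+t+t^2$, $1+t^2$ and $1+t^2+t^4+t^5$. The determinant is $t+t^4+t^5$. Thus all minors are $\succeq0$, and yet
\[
\Imm_{213}(z)=z_{11}(z_{22}z_{33}-z_{23}z_{32})-\det z=1-t+t^2.
\]
\end{example}

\section{The dual canonical basis (after \cite{Kashiwara,Lbook})}
\label{sec:canonical}

Nothing in this section is new. We include derivations because the powers of $q$ will matter. Assume $0<k<n$. (If $k=0$ or $k=n$, then $\cA_I=\RR$, and the basis consists of the powers of $\Delta_I$.)

Let $E_i,F_i$ be the Chevalley generators of $U_q(\mathfrak{sl}_n)$ over $\mathbb{Q}(q^{1/2})$, and let $U^-$ be the subalgebra generated by the $F_i$. Let $L_d$ be the simple module with highest weight $(d^k,0^{n-k})$ and highest weight vector $\xi_d$. Its weights $\mu\in\ZZ^n$ satisfy $0\leq\mu_j\leq d$. For $\xi$ of weight $\mu$, put $\eta_i(\xi)=\mu_i-\mu_{i+1}$. We let $X\in\{E_i,F_i\}$ act on tensor products by
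\begin{equation}
\label{eq:coproduct}
X(\xi\otimes\xi')=q^{-\eta_i(\xi')/2}\,X\xi\otimes\xi'+q^{\eta_i(\xi)/2}\,\xi\otimes X\xi'.
\end{equation}
This action is conjugate to the one in \cite{Lbook} by the operator that multiplies a tensor of weights $\mu,\mu'$ by $q^{\mu\cdot\mu'/2}$.

The canonical basis of $L_d$ consists of the nonzero vectors $g\xi_d$, with $g$ in the canonical basis of $U^-$. Let $\BB_d$ be the dual basis of $L_d^*$, and let $\BB=\bigcup_d\BB_d$. We give each element of $\BB$ the weight of the vector to which it is dual. The transposes of the embeddings
\[
L_{d+d'}\to L_d\otimes L_{d'},\qquad \xi_{d+d'}\mapsto\xi_d\otimes\xi_{d'},
\]
make $\bigoplus_dL_d^*$ an associative algebra. Let $\cR$ be the $\ZZ[q^{\pm1/2}]$-span of $\BB$. Let $G\mapsto\overline G$ be the involution of $\cR$ that fixes each element of $\BB$ and inverts $q^{1/2}$.

Denote the transposes of $E_i$ and $F_i$ by $D_{i,i+1}$ and $D_{i+1,i}$. The canonical basis of $L_1$ is the standard basis $\{e_J\}$ of the $k$th exterior power. Thus $\BB_1=\{\Delta_J\}$, and for $|u-v|=1$ we have
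\begin{equation}
\label{eq:Dpluecker}
D_{uv}\Delta_J=\begin{cases}\Delta_{J-u+v}&\text{if $u\in J$ and $v\notin J$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}
\label{prop:facts}
Let $D=D_{uv}$, where $\{u,v\}=\{i,i+1\}$.
\begin{itemize}
\item[(a)] A product of elements of $\BB$ has coefficients in $\NN[q^{\pm1/2}]$ in the basis $\BB$.
\item[(b)] $\overline{GH}=\overline H\;\overline G$.
\item[(c)] $D(GH)=q^{-\eta_i(H)/2}(DG)H+q^{\eta_i(G)/2}G(DH)$ for weight vectors $G,H$.
\item[(d)] The matrix entries of $D$ in the basis $\BB_d$ lie in $\NN[q^{\pm1}]$, are invariant under $q\mapsto q^{-1}$, and involve only powers $q^j$ with $|j|\leq d-1$.
\end{itemize}
\end{proposition}

\begin{proof}
The comultiplication of $U^-$ has structure constants in $\NN[q^{\pm1}]$ in the canonical basis \cite[Theorem~14.4.13]{Lbook}. Expanding $g(\xi_d\otimes\xi_{d'})$ gives (a).

The antilinear involution of $L_d$ that fixes the canonical basis commutes with the $E_i$ and $F_i$. By (\ref{eq:coproduct}), so does the map $\xi\otimes\xi'\mapsto\overline{\xi'}\otimes\overline\xi$. Since this map sends $\xi_d\otimes\xi_{d'}$ to $\xi_{d'}\otimes\xi_d$, we get (b). Part (c) is the transpose of (\ref{eq:coproduct}).

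In (d), positivity is \cite[Theorem~22.1.7]{Lbook}, and invariance holds because $E_i$ and $F_i$ commute with the involution. For the bound, consider the crystal lattice, which is the span of the canonical basis over the rational functions regular at $q=0$. By \cite[Section~2]{Kashiwara}, it has a basis made of strings $F_i^{(r)}\xi$, $0\leq r\leq l$, where $E_i\xi=0$ and $l=\eta_i(\xi)\leq d$. On such a string, $E_i$ and $F_i$ act with coefficients $q^{s-1}+q^{s-3}+\dots+q^{1-s}$, where $s\leq l$. Hence $q^{d-1}E_i$ and $q^{d-1}F_i$ preserve the lattice. This gives $j\geq1-d$, and invariance gives $j\leq d-1$.
\end{proof}

At $q^{1/2}=1$, the ring $\cR$ becomes an integral form of $R$, and each $D_{uv}$ becomes a derivation. The image of $\BB$, still written $\BB$, is the \emph{dual canonical basis} of~$R$.

\begin{lemma}
\label{lem:commute}
In $\cR$ we have $\Delta_I\Delta_{I-a+b}=q^{\sgn(b-a)}\Delta_{I-a+b}\Delta_I$ for $a\in I$ and $b\notin I$.
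\end{lemma}

\begin{proof}
Let $|K|=k-1$, and let $a<b$ lie outside $K$. The weight space containing $\Delta_{K+a}\Delta_{K+b}$ is one-dimensional, so $\Delta_{K+a}\Delta_{K+b}=\gamma\,\Delta_{K+b}\Delta_{K+a}$ for a scalar $\gamma$. We must show that $\gamma=q$. If $b=a+1$, applying $D_{ba}$ gives $q^{1/2}\Delta_{K+a}^2=\gamma q^{-1/2}\Delta_{K+a}^2$. If $b>a+1$, apply $D_{b,b-1}$ when $b-1\notin K$, and $D_{b-1,b}$ when $b-1\in K$. In both cases one factor is annihilated and has $\eta_{b-1}=0$. We obtain a relation of the same form, with the same $\gamma$ and with $b-1$ in place of $b$. Now use induction.
\end{proof}

For the rest of this section, $q^{1/2}=1$. Let $X_{ab}\in\mathfrak{sl}_n$ be the matrix unit $e_a\mapsto\pm e_b$, with the sign chosen so that $X_{ab}e_I=e_{I-a+b}$. The $X_{ab}$ with $a\in I$ and $b\notin I$ commute. Viewing $L_d$ inside $L_1^{\otimes d}$, we have
\begin{equation}
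\label{eq:exp}
\phi(c)=\Bigl\langle c,\ \exp\Bigl(\sum x_{ab}X_{ab}\Bigr)\,e_I^{\otimes d}\Bigr\rangle\qquad(c\in\BB_d).
\end{equation}
If $c$ has weight $\mu$, then $\phi(c)$ is homogeneous of degree $d-\mu_a$ in row $a$, and of degree $\mu_b$ in column~$b$.

\begin{lemma}
\label{lem:integer}
The polynomials $\phi(c)$, $c\in\BB$, have integer coefficients. There is an integer matrix $x^*$ such that $\phi(c)(x^*)\geq1$ for all $c\in\BB$.
\end{lemma}

\begin{proof}
The $\ZZ$-span of the canonical basis of $L_d$ is generated from $\xi_d$ by Kostant's $\ZZ$-form. It therefore contains $e_I^{\otimes d}$ and is stable under the $X_{ab}^r/r!$. So (\ref{eq:exp}) gives the first claim.

Let $(i_1,\dots,i_r)$ be a reduced word for the longest permutation. The points $\exp(s_1F_{i_1})\cdots\exp(s_rF_{i_r})\xi_1$ are Zariski dense in the Grassmannian. The value of $c$ at such a point is thus a nonzero polynomial in $s_1,\dots,s_r$, with nonnegative coefficients by Proposition~\ref{prop:facts}(d). Taking all $s_j=1$, we get a rational point at which every $c\in\BB$, including $\Delta_I$, is positive. Multiply its coordinates $x_{ab}$ by a common denominator to get $x^*$. Each $\phi(c)$ is homogeneous, so $\phi(c)(x^*)$ is a positive integer.
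\end{proof}

The next lemma is a form of the identification of Kazhdan--Lusztig immanants with dual canonical basis elements \cite{Du,Brundan,Skandera}.

\begin{lemma}
\label{lem:KL}
If $n=2k$ and $I=[k]$, then each $\Imm_\tau(z)$ belongs to $\phi(\BB)$.
\end{lemma}

\begin{proof}
Take the quiver $1\to\cdots\to k\leftarrow\cdots\leftarrow2k-1$. We use the following description of $U^-$ at $q=1$; see \cite[Sections 9--10]{L90} and \cite{Riedtmann}. It is the algebra of finitely supported functions on isomorphism classes of complex representations. The product is $(gh)(M)=\int g(M/N)h(N)$, integrated over subrepresentations $N\subset M$ with respect to the Euler characteristic. The indicator functions of the simple representations are the $F_i$, and those of the indecomposables are root vectors. The indicator function of a direct sum of distinct indecomposables is the product of their indicator functions, in a suitable order. The canonical basis has one element $g_M$ for each class $M$. Its values are the total dimensions of the local intersection cohomology of the closure of the orbit of~$M$.

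Call a representation \emph{monic} if all its maps are injective, that is, if each indecomposable summand has $k$ in its support. The functions vanishing on monic representations form a left ideal containing the $F_i$, $i\neq k$. A dimension count with the Poincar\'e--Birkhoff--Witt theorem shows that these $F_i$ generate it. Hence $g\xi_d$ depends only on the values of $g$ on monic representations.

Let $M_{ij}$ be the indecomposable with support $[a,b-1]$, where $a=k+1-i$ and $b=k+j$. It is the only monic representation with its dimension vector. So its indicator function sends $\xi_1$ to the canonical basis vector $g_{M_{ij}}\xi_1=e_{I-a+b}$, and therefore equals $X_{ab}$. The indicator function $X_\sigma$ of $M_\sigma=\bigoplus_iM_{i,\sigma(i)}$ is the product of the corresponding $X_{ab}$.

The $M_\sigma$ are all the monic representations of dimension $(1,2,\dots,k,\dots,2,1)$, and $M_\sigma$ is a pair of complete flags in $\mathbb{C}^k$ in relative position $\sigma$. The local intersection cohomology of the corresponding orbit closures is given by Kazhdan--Lusztig polynomials \cite{KL}. Thus
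\[
g_{M_\tau}\xi_d=\sum_\sigma P_{\sigma,\tau}(1)\,X_\sigma\xi_d\,.
\]
Take $d\geq k$, so that $\Imm_\tau=\phi(G)$ for a weight vector $G\in R_d$. By (\ref{eq:exp}), $\langle G,X_\sigma\xi_d\rangle$ is the coefficient of $z^\sigma$ in $\Imm_\tau$. Now (\ref{eq:imm}) gives $\langle G,g_{M_{\tau'}}\xi_d\rangle=\delta_{\tau,\tau'}$. All other canonical basis elements of this weight annihilate $\xi_d$, since their supports contain no monic representation. Hence $G\in\BB_d$.
\end{proof}

\section{A basis adapted to the sources}
\label{sec:stable}

In this section we work in $R$, and we abbreviate $\Delta=\Delta_I$.

\begin{definition}
Let $\cC_I\subset\cA_I$ be the cone of nonnegative linear combinations of the $\phi(c)$, $c\in\BB$. An element $c\in\BB$ is \emph{stable} if $\Delta^Nc\in\BB$ for all $N\geq0$.
\end{definition}

For interlaced $I$, not every element is stable. For instance, if $I=\{1,3\}$ and $n=4$, then $\Delta\,\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$.

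\begin{proposition}
\label{prop:stable}
Each $\phi(b)$, $b\in\BB$, is a finite sum of polynomials $\phi(c)$ with $c$ stable. The set of these polynomials is a basis of $\cA_I$, and it generates the cone~$\cC_I$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:facts}(a), $\Delta^Nb$ is a sum of $\ell_N$ elements of $\BB$, counted with repetition. Since $R$ is a domain, $\ell_{N+1}\geq\ell_N$. Evaluating at the matrix $x^*$ of Lemma~\ref{lem:integer} gives $\ell_N\leq\phi(b)(x^*)$. Choose $N$ with $\ell_N$ maximal. Then all summands of $\Delta^Nb$ are stable, and $\phi(b)=\phi(\Delta^Nb)$ is the sum of their images.

It follows that these images span $\cA_I$ and generate $\cC_I$. Any finite set of them lies in $\phi(\BB_d)$ for large $d$, and so is linearly independent.
\end{proof}

We also need to add and remove terminals. For $j\in[n]$, let $\cC'\subset\cA'$ be the cone and the polynomial ring attached to the ordered set $[n]\setminus\{j\}$ and its subset $I\setminus\{j\}$. Thus $\cA'\subset\cA_I$ consists of the polynomials that do not involve the row or column labelled~$j$.

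\begin{lemma}
\label{lem:delete}
We have $\cC'\subset\cC_I$. Setting the row or column $j$ to zero maps $\cC_I$ into~$\cC'$.
\end{lemma}

\begin{proof}
Assume $0<k<n$, the other cases being trivial. Let $R'$ be the coordinate ring of the smaller Grassmannian, with dual canonical basis $\BB'$. Embed it in $R$ by $\Delta_J\mapsto\Delta_J$ if $j\notin I$, and by $\Delta_J\mapsto\Delta_{J+j}$ if $j\in I$. By (\ref{eq:xing}), this embedding is compatible with $\phi$. The image of $R'_d$ is the sum of the weight spaces with $\mu_j=0$ in the first case, and with $\mu_j=d$ in the second. If $c\in\BB_d$ has any other weight, then $\phi(c)$ has positive degree in the row or column $j$. So it suffices to show that both kinds of embedding map $\BB'$ into $\BB$, for every~$j$.

Consider the first kind with $j=n$, or the second with $j=1$. The relevant weight spaces of $L_d$ are spanned by the vectors $g\xi_d$ in which $g$ does not involve $F_{n-1}$, respectively $F_1$. These $g$ form the canonical basis for the smaller Dynkin diagram, which proves the claim in these cases.

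Now let $j'=j\pm1$. The embeddings of the same kind for $j$ and $j'$ differ by the map that exchanges $j$ and $j'$ in all subscripts. By (\ref{eq:Dpluecker}) and the Leibniz rule, on each weight space of the image this map equals $D^r/r!$, where $r=|\mu_j-\mu_{j'}|$ and $D$ is one of $D_{jj'}$, $D_{j'j}$. Its inverse has the same form. Both have nonnegative integer matrices in the basis $\BB$, so both are permutation matrices. The claim therefore passes from $j$ to~$j'$.
\end{proof}

\section{Feedback}
\label{sec:feedback}

Let $u\in I$ and $v\notin I$ be consecutive integers, and put $\varepsilon=v-u=\pm1$. Suppose that a walker who reaches the sink $v$ may start again from the source $u$, at the cost of a factor~$t$. Then $x_{ab}$ is replaced by
\begin{equation}
\label{eq:feedback}
x_{ab}+\frac{t\,x_{av}x_{ub}}{1-t\,x_{uv}}=\exp(t\partial)\,x_{ab},
\qquad\text{where}\quad
\partial=\sum_{a,b}x_{av}x_{ub}\frac{\partial}{\partial x_{ab}}\,.
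\end{equation}
Indeed, $\partial^rx_{ab}=r!\,x_{av}x_{uv}^{r-1}x_{ub}$ for $r\geq1$.

\begin{theorem}
\label{th:feedback}
The derivation $\partial$ maps $\cC_I$ into itself.
\end{theorem}

The proof uses an extra grading on $\cA_I$, which we call \emph{tilt}. The variable $x_{ab}$ has tilt $\sgn(b-a)$. Let $\Theta$ be the derivation that multiplies a homogeneous polynomial by its tilt.

For $G=\sum_cg_c(q)\,c\in\cR$, define elements of $R$ by
\[
G^\circ=\sum_cg_c(1)\,c,\qquad \delta G=\sum_c\frac{dg_c}{dq}(1)\,c .
\]
We write $\phi(G)$ for $\phi(G^\circ)$. Note that $\delta\overline G=-\delta G$ and $\delta(q^sG)=\delta G+sG^\circ$. If $G^\circ=0$, then $\delta(GH)=\delta(HG)=(\delta G)H^\circ$.

\begin{lemma}
\label{lem:bracket}
For all $G\in\cR$, we have $\phi\bigl(\delta(\Delta G-G\Delta)\bigr)=\Theta\,\phi(G)$.
\end{lemma}

\begin{proof}
By the rules above and the commutativity of $R$, the element $\delta(\Delta G-G\Delta)$ depends only on $G^\circ$, and it defines a derivation $\beta$ of $R$. Then $\Delta^{-1}\beta$ extends to a degree-preserving derivation of $R[\Delta^{-1}]$ that annihilates $\Delta$. By Lemma~\ref{lem:commute}, it agrees with $\Theta$ on the generators $x_{ab}$ of the degree zero part.
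\end{proof}

\begin{lemma}
\label{lem:tilt}
Let $c\in\BB_d$ be stable. Then $\phi(c)$ is homogeneous of some tilt $\rho$, and $q^{-\rho/2}\Delta c\in\BB_{d+1}$ in $\cR$. Consequently, $\cC_I$ contains the components of each tilt of all its elements.
\end{lemma}

\begin{proof}
The product $\Delta c$ has coefficients in $\NN[q^{\pm1/2}]$ and specializes to a single basis element. Hence $\Delta c=q^{\rho/2}c_1$ for some $\rho\in\ZZ$ and $c_1\in\BB_{d+1}$. By Proposition~\ref{prop:facts}(b), $c\Delta=q^{-\rho/2}c_1$. Lemma~\ref{lem:bracket} now gives $\Theta\phi(c)=\rho\,\phi(c_1)=\rho\,\phi(c)$. The last assertion follows from Proposition~\ref{prop:stable}.
\end{proof}

Write $\partial=\partial^++\partial^-$. Here $\partial^-$ consists of the terms in (\ref{eq:feedback}) for which $a=u$, or $b=v$, or the chords $\{a,v\}$ and $\{u,b\}$ cross. The remaining terms form~$\partial^+$.

\begin{lemma}
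\label{lem:split}
The derivation $\partial^-$ and multiplication by $x_{uv}$ change tilt by $\varepsilon$, and $\partial^+$ changes it by $-\varepsilon$. If $G\in R_d$ and $f=\phi(G)$, then
\begin{equation}
\label{eq:split}
\phi(D_{uv}G)=\partial^+f+\bigl(d\,x_{uv}f-\partial^-f\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The term of $\partial$ indexed by $(a,b)$ changes tilt by
\[
\sgn(v-a)+\sgn(b-u)+\sgn(a-b).
\]
This equals $\varepsilon$ if $a=u$ or $b=v$. Otherwise it equals $+1$ if the triple $(a,\frac{u+v}2,b)$ is a cyclic shift of an increasing triple, and $-1$ if it is not. If $u<v$, the two chords cross exactly in the first case. If $u>v$, they cross exactly in the second. This proves the assertion about tilt.

Extend $D=D_{uv}$ to a derivation of $R[\Delta^{-1}]$. Since $D\Delta=x_{uv}\Delta$, we have $\phi(DG)=d\,x_{uv}f+Df$. It remains to check that $D=\partial^+-\partial^-$ on the generators, for which
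\[
Dx_{ab}=\phi(D\Delta_{I-a+b})-x_{ab}x_{uv}\,.
\]
If $a=u$ or $b=v$, then $D\Delta_{I-a+b}=0$, so $Dx_{ab}=-x_{ab}x_{uv}=-x_{av}x_{ub}$. Otherwise (\ref{eq:Dpluecker}) and (\ref{eq:xing}) give $\phi(D\Delta_{I-a+b})=x_{ab}x_{uv}\pm x_{av}x_{ub}$, with the minus sign exactly when $\{a,v\}$ and $\{u,b\}$ cross.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:feedback}]
By Proposition~\ref{prop:stable}, it suffices to treat $f=\phi(c)$ with $c\in\BB_d$ stable. Let $\rho$ be the tilt of $f$, and put $D=D_{uv}$. The polynomial $\phi(Dc)$ lies in $\cC_I$ by Proposition~\ref{prop:facts}(d). By Lemma~\ref{lem:split}, it has two components:
\begin{equation}
\label{eq:components}
\partial^+f\ \text{ of tilt }\rho-\varepsilon,
\qquad
d\,x_{uv}f-\partial^-f\ \text{ of tilt }\rho+\varepsilon .
\end{equation}
Lemma~\ref{lem:tilt} gives $\partial^+f\in\cC_I$.

To treat $\partial^-f$, we pass to $\cR$. Put $c_1=q^{-\rho/2}\Delta c\in\BB_{d+1}$ and $i=\min(u,v)$. Since $\eta_i(\Delta)=\varepsilon$, Proposition~\ref{prop:facts}(c) gives $Dc_1=G+H$, where
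\[
G=q^{-(\rho+\eta_i(c))/2}\,\Delta_{I-u+v}\,c,\qquad
H=q^{(\varepsilon-\rho)/2}\,\Delta\,(Dc).
\]
Both $G$ and $H$ have coefficients in $\NN[q^{\pm1/2}]$, so nothing cancels in their sum. Proposition~\ref{prop:facts}(d), applied in degree $d+1$, therefore shows that
\begin{equation}
\label{eq:window}
G=\sum_{b\in\BB_{d+1}}\ \sum_{|j|\leq d}g_{b,j}\,q^j\,b\qquad\text{with all }g_{b,j}\geq0 .
\end{equation}

By the same proposition, $Dc_1$ and $Dc$ are fixed by the bar involution. The first of these facts gives $\delta G=-\delta H$. The second gives $\overline H=q^{(\rho-\varepsilon)/2}(Dc)\Delta$. Using Lemma~\ref{lem:bracket} and then (\ref{eq:components}), we find
\[
2\,\phi(\delta H)=\phi\bigl(\delta(H-\overline H)\bigr)
=(\Theta+\varepsilon-\rho)\,\phi(Dc)
=2\varepsilon\,\bigl(d\,x_{uv}f-\partial^-f\bigr).
\]
Since $\phi(G)=x_{uv}f$, it follows that
\[
\partial^-f=d\,\phi(G)+\varepsilon\,\phi(\delta G)=\sum_{b,j}(d+\varepsilon j)\,g_{b,j}\,\phi(b).
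\]
By (\ref{eq:window}), every coefficient here is nonnegative. Hence $\partial^-f\in\cC_I$, and so $\partial f\in\cC_I$.
\end{proof}

\section{Positivity for walk matrices}
\label{sec:walk}

\begin{theorem}
\label{th:main}
Let $\Gamma$ be a planar network with terminals $t_1,\dots,t_n$, and let $I\subset[n]$ be any set of $k$ sources. For every element $c$ of the dual canonical basis of the coordinate ring of $\mathrm{Gr}(k,n)$, the power series $\phi_I(c)(W_I)$ has nonnegative integer coefficients. Thus $f(W_I)\succeq0$ for all $f\in\cC_I$.
\end{theorem}

We make two remarks first. The walks are counted without signs, and no denominator is cleared. Also, feedback raises the degree of a polynomial, so the induction below needs basis elements of all degrees, even if one only wants the result for Pl\"ucker coordinates.

Call a matrix $M=(M_{ab})_{a\in I,\,b\notin I}$ \emph{admissible} if its entries are power series in the $w_e$ without constant term, and $f(M)\succeq0$ for all $f\in\cC_I$.

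\begin{lemma}
\label{lem:moves}
The following operations preserve admissibility, where $|u-v|=1$:
\begin{itemize}
\item[(i)] multiplying a row or a column by a variable $w_e$;
\item[(ii)] deleting a row or a column, or inserting a zero row or column, and renumbering the terminals;
\item[(iii)] adding row $u$ to row $v$ if $u,v\in I$, or column $v$ to column $u$ if $u,v\notin I$;
\item[(iv)] adding a variable $w_e$ to $M_{vu}$ if $v\in I$ and $u\notin I$;
\item[(v)] replacing each $M_{ab}$ by $M_{ab}+M_{av}M_{ub}/(1-M_{uv})$ if $u\in I$ and $v\notin I$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\phi(c)$ is homogeneous in every row and column, which gives (i). Part (ii) is Lemma~\ref{lem:delete}.

In the three cases of (iii) and (iv), we have $D_{uv}\Delta_I=0$. So $D_{uv}$ induces a derivation of $\cA_I$ that sends $\phi(c)$ to $\phi(D_{uv}c)$, and this derivation preserves $\cC_I$ by Proposition~\ref{prop:facts}(d). By (\ref{eq:Dpluecker}), it equals, respectively,
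\[
\sum_bx_{ub}\frac{\partial}{\partial x_{vb}}\,,\qquad
\sum_ax_{av}\frac{\partial}{\partial x_{au}}\,,\qquad
\frac{\partial}{\partial x_{vu}}\,.
\]
In case (v), take instead the derivation (\ref{eq:feedback}), which preserves $\cC_I$ by Theorem~\ref{th:feedback}.

In each case, call the derivation $Y$ and the new matrix $\widetilde M$. The exponential of a derivation is a ring homomorphism, so
\[
f(\widetilde M)=\sum_{r\geq0}\frac{t^r}{r!}\,(Y^rf)(M),
\]
with $t=w_e$ in (iv) and $t=1$ otherwise. The sum is finite in (iii) and (iv). In (v) it converges formally, because $Y$ raises degree by one and the entries of $M$ have no constant term. If $f\in\cC_I$, then every term is $\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f=\phi(c)$. Integrality follows from Lemma~\ref{lem:integer}. A coefficient of $f(W_I)$ involves only finitely many edges, so we may assume that $\Gamma$ is finite. Enlarge the disk and join each terminal to a new boundary vertex, by an edge directed inward for a source and outward for a sink. Taking the new vertices as terminals multiplies $f(W_I)$ by a monomial. So we may assume that the terminals are distinct and that each has one incident edge, which leaves a source and enters a sink. Call the other vertices \emph{inner}, and discard the isolated ones.

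\smallskip
\emph{Step 1: trivalent networks.} Suppose that every inner vertex has degree three, with at least one incoming and one outgoing edge. We show that $W_I$ is admissible, by induction on the number of inner vertices, and then on $n$. The case $n=0$ is trivial.

If no terminal is adjacent to an inner vertex, then the edges at the terminals form a noncrossing matching of $[n]$. One of them joins two consecutive integers. Remove it together with its ends. We recover $W_I$ from the smaller walk matrix by (ii) and (iv).

Otherwise, let an edge $e$ join a terminal $t_j$ to an inner vertex $p$. Delete $t_j$, $e$ and $p$, and extend the two other edge ends at $p$ to the boundary, along the two sides of~$e$. They become two consecutive terminals. The new network has fewer inner vertices, so its walk matrix $M$ is admissible. Suppose that $t_j$ is a source; for a sink, exchange the roles of rows and columns. Since $e$ enters $p$, at least one of the new terminals is a source.

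If both are sources, then row $j$ of $W_I$ is $w_e$ times the sum of their rows in $M$, and the other rows are unchanged. So $W_I$ is obtained from $M$ by (iii), (ii) and (i).

If the new terminals are a source $u$ and a sink $v$, cut each walk of $\Gamma$ at its visits to $p$. For every sink $b$ and every source $a\neq j$ of $\Gamma$, we get
\[
W(t_a,t_b)=M_{ab}+\frac{M_{av}M_{ub}}{1-M_{uv}}\,,\qquad
W(t_j,t_b)=w_e\Bigl(M_{ub}+\frac{M_{uv}M_{ub}}{1-M_{uv}}\Bigr).
\]
So $W_I$ is obtained from $M$ by applying (v), deleting column $v$, and multiplying row $u$ by $w_e$. This completes the induction.

\smallskip
\emph{Step 2: arbitrary degrees.} Replace each inner vertex $p$, of degree $r_p$, by a small directed cycle of length $r_p$. Attach one of the old edge ends to each vertex of this cycle, preserving their cyclic order. Step~1 applies to the resulting network. Give all the new edges the same weight $y$, and let $W'_I$ be the walk matrix. Then $f(W'_I)\succeq0$.

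Fix a monomial $w^m=\prod_ew_e^{m_e}$ in the old weights. Let $m_p$ be the sum of the $m_e$ over the edges entering $p$. Any family of source-to-sink walks in $\Gamma$ of total weight $w^m$ passes through $p$ exactly $m_p$ times. The ways of lifting one passage to the cycle at $p$ have total weight $y^s/(1-y^{r_p})$ for some $s\geq0$. Hence the coefficient of $w^m$ in $f(W'_I)$ is
\[
\frac{g(y)}{\prod_p(1-y^{r_p})^{m_p}}\,,
\]
where $g$ is a polynomial and $g(1)$ is the coefficient of $w^m$ in $f(W_I)$. This series in $y$ has nonnegative coefficients and converges for $0\leq y<1$. So $g\geq0$ on $[0,1)$, and therefore $g(1)\geq0$.
\end{proof}

\subsection*{Separated terminals}
Lemma~\ref{lem:KL} and Theorem~\ref{th:main} give the following.

\begin{corollary}
\label{cor:KL}
For any planar network with separated terminals,
\[
\sum_{\sigma\in S_k}W(a_1,b_{\sigma(1)})\cdots W(a_k,b_{\sigma(k)})\;\sigma=\sum_{\tau\in S_k}Z_\tau\,C_\tau\,,
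\]
where each of the $k!$ series $Z_\tau=\Imm_\tau(W_{A,B})$ has nonnegative integer coefficients. Hence all the polynomials in {\rm(K1)--(K3)} are $\succeq0$ at $W_{A,B}$. In particular,
\[
\sum_{\sigma\in S_k}\chi(\sigma)\prod_{i=1}^kW(a_i,b_{\sigma(i)})\ \succeq\ \chi(\id)\det W_{A,B}\ \succeq\ 0
\]
for every irreducible character $\chi$ of $S_k$.
\end{corollary}

The series $Z_{\id}$ is the one described by Theorem~\ref{th:fomin}. For products of two minors, the corollary is best possible.

\begin{corollary}
\label{cor:two}
Let $f$ be a linear combination of products of two complementary minors of a $k\times k$ matrix. Then $f(W_{A,B})\succeq0$ for all planar networks with separated terminals if and only if $f\geq0$ on all totally nonnegative real matrices.
\end{corollary}

\begin{proof}
One direction is (K2) together with Corollary~\ref{cor:KL}. The other holds because every totally nonnegative matrix is the walk matrix of a finite acyclic planar network with nonnegative weights \cite{Brenti}.
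\end{proof}

\begin{example}
Let $k=4$, and write $[S|S']$ for the minor of $W_{A,B}$ with rows $S$ and columns $S'$. The expansion of products of minors in \cite{RS1} gives
\[
[12|12]\,[34|34]=Z_{\id}+Z_{1324}+Z_{3412},\qquad [12|34]\,[34|12]=Z_{3412}.
\]
Therefore
\[
[12|12]\,[34|34]\ \succeq\ \det W_{A,B}+[12|34]\,[34|12].
\]
Dropping avoidance conditions in Theorem~\ref{th:fomin} gives this inequality without the last product.
\end{example}

\subsection*{Interlaced terminals}
For general $I$, Theorem~\ref{th:fomin} applies to $\phi(\Delta_J)$ when $I\setminus J$ and $J\setminus I$ lie on disjoint arcs of the circle. Theorem~\ref{th:main} applies to all $J$, as in Example~\ref{ex:triangle}. So for nonnegative numerical weights at which the series converge, the unsigned matrix $W_I$ defines a point of the totally nonnegative Grassmannian. Summing over $I$ gives a statement with no distinction between sources and sinks. We specify a Pfaffian by the entries above the diagonal.

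\begin{corollary}
\label{cor:pf}
Let $t_1,\dots,t_{2m}$ be the terminals of a planar network, and let $s,s'$ be further indeterminates. Then
\[
\Pf\bigl(s\,W(t_i,t_j)+s'\,W(t_j,t_i)\bigr)_{1\leq i<j\leq2m}\ \succeq\ 0 .
\]
In particular, $\Pf(W(t_i,t_j))_{i<j}\succeq0$.
\end{corollary}

\begin{proof}
The Pfaffian is a sum over perfect matchings, each with the sign $(-1)^{\mathrm{cr}}$. Expanding the entries orients each chord, and we group the terms by the set $I$ of initial points. By (\ref{eq:xing}), the coefficient of $s^r(s')^{m-r}$ is $\sum_If_{I,r}(W_I)$, where $f_{I,r}$ is the component of tilt $2r-m$ of $\phi_I(\Delta_{[2m]\setminus I})$. This component lies in $\cC_I$ by Lemma~\ref{lem:tilt}.
\end{proof}

These Pfaffians differ from those of \cite{Biesel,CT}, whose entries are sums of $2\times2$ minors. Their closest relative is the tripartite Pfaffian of \cite{KW2}, in which the network is undirected and three diagonal blocks are replaced by zeros.

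\section{Positivity for hitting matrices}
\label{sec:hitting}

Let $\partial\Gamma$ be any set of vertices that contains the sinks. Following \cite{Fomin}, let $X(p,p')$ be the total weight of the walks of positive length from $p$ to $p'$ that have no intermediate vertex in $\partial\Gamma$. The \emph{hitting matrix} is $X_I=(X(t_a,t_b))_{a\in I,\,b\notin I}$.

\begin{theorem}
\label{th:hitting}
If no vertex is both a source and a sink, then $f(X_I)\succeq0$ for all $f\in\cC_I$. In particular, Corollary~\ref{cor:KL} holds with $X$ in place of $W$. So does Corollary~\ref{cor:pf}, for distinct terminals in~$\partial\Gamma$.
\end{theorem}

\begin{proof}
At each vertex of $\partial\Gamma$, delete the incoming edges unless it is a sink, and delete the outgoing edges unless it is a source. The remaining network is planar, and its walk matrix is $X_I$. Apply Theorem~\ref{th:main}. For the Pfaffian, do this separately for each~$I$.
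\end{proof}

\subsection*{Markov chains}
We now answer the question of the introduction. Consider a Markov chain whose transitions are the edges of a planar network with distinct separated terminals. Start independent trajectories at $a_1,\dots,a_k$, and stop each one at its first visit to $\partial\Gamma$ at a positive time. Let $N_e$ be the total number of times they use the edge~$e$.

\begin{theorem}
\label{th:markov}
Condition on the set of endpoints being $\{b_1,\dots,b_k\}$ and on the values $N_e=m_e$ for all $e$, assuming that this event has positive probability. Let the trajectory from $a_i$ end at $b_{\sigma(i)}$. Then there are numbers $\lambda_\tau\geq0$ such that
\[
\mathbb{P}(\sigma=\pi)=\sum_{\tau\in S_k}\lambda_\tau\,P_{\pi,\tau}(1)\qquad\text{for all }\pi\in S_k .
\]
Moreover, $\mathbb{E}\,\chi(\sigma)\geq\chi(\id)\,\mathbb{E}\sgn(\sigma)\geq0$ for every irreducible character~$\chi$.
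\end{theorem}

\begin{proof}
All families of trajectories with the given edge counts are equally likely. So $\mathbb{P}(\sigma=\pi)$ is proportional to the coefficient of $w^m$ in $\prod_iX(a_i,b_{\pi(i)})$. Now take the coefficient of $w^m$ in Corollary~\ref{cor:KL} for hitting matrices.
\end{proof}

By Theorem~\ref{th:fomin}, $\mathbb{E}\sgn(\sigma)$ is the conditional probability $p$ that $\sigma=\id$ and that each trajectory avoids the loop erasures of the earlier ones. The character of the reflection representation of $S_k$ counts fixed points minus one. So, whatever the tracks, the expected number of walkers who go from $a_i$ to the gate $b_i$ with the same index is at least $1+(k-1)p$.

\subsection*{Random walk in a half-plane}
Take simple random walk on $\ZZ\times\ZZ_{\geq0}$ with $\partial\Gamma=\ZZ\times\{0\}$, where the first step from a boundary vertex goes straight up. The probability $h(r)$ of returning to the boundary with displacement $r$ is the $r$th Fourier coefficient of
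\[
\lambda(\theta)=2-\cos\theta-\sqrt{(1-\cos\theta)(3-\cos\theta)}\,,
\]
the smaller root of $\lambda+\lambda^{-1}+2\cos\theta=4$. This function is smooth on $[0,2\pi]$, with one-sided derivatives $-1$ and $1$ at the two ends. Integrating by parts twice gives $h(r)\sim1/(\pi r^2)$ as $r\to\infty$.

Given real numbers $y_1<\dots<y_{2m}$, place terminals at the points $(\lfloor Ny_i\rfloor,0)$. Apply Theorem~\ref{th:hitting} and let $N\to\infty$. We obtain the following inequality for the Brownian excursion kernel of the half-plane:
\[
\Pf\Bigl(\frac{1}{(y_j-y_i)^2}\Bigr)_{1\leq i<j\leq2m}\ \geq\ 0 .
\]

\begin{thebibliography}{99}

\bibitem{AO} J.~Arista and N.~O'Connell, Loop-erased walks and random matrices, \emph{J. Stat. Phys.} \textbf{177} (2019), 528--567.

\bibitem{Biesel} O.~Biesel, A principle for converting Lindstr\"om-type lemmas to Stembridge-type theorems, with applications to walks, groves, and alternating flows, arXiv:1805.10239.

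\bibitem{Brenti} F.~Brenti, Combinatorics and total positivity, \emph{J. Combin. Theory Ser. A} \textbf{71} (1995), 175--218.

\bibitem{Brundan} J.~Brundan, Dual canonical bases and Kazhdan--Lusztig polynomials, \emph{J. Algebra} \textbf{306} (2006), 17--46.

\bibitem{CT} S.~Carrozza and A.~Tanasa, Pfaffians and nonintersecting paths in graphs with cycles: Grassmann algebra methods, arXiv:1611.04889.

\bibitem{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} \textbf{167} (2008), 245--298.

\bibitem{Du} J.~Du, Canonical bases for irreducible representations of quantum $GL_n$, \emph{Bull. London Math. Soc.} \textbf{24} (1992), 325--334.

\bibitem{Fomin} S.~Fomin, Loop-erased walks and total positivity, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 3563--3583; arXiv:math/0004083.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, Poisson geometry of directed networks in a disk, arXiv:0805.3541.

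\bibitem{GJ} I.~P.~Goulden and D.~M.~Jackson, Immanants of combinatorial matrices, \emph{J. Algebra} \textbf{148} (1992), 305--324.

\bibitem{Greene} C.~Greene, Proof of a conjecture on immanants of the Jacobi--Trudi matrix, \emph{Linear Algebra Appl.} \textbf{171} (1992), 65--79.

\bibitem{Haiman} M.~Haiman, Hecke algebra characters and immanant conjectures, \emph{J. Amer. Math. Soc.} \textbf{6} (1993), 569--595.

\bibitem{KK} S.-J.~Kang and M.~Kashiwara, Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras, \emph{Invent. Math.} \textbf{190} (2012), 699--742.

\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, Monoidal categorification of cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{31} (2018), 349--426.

\bibitem{KKP} A.~Karrila, K.~Kyt\"ol\"a and E.~Peltola, Boundary correlations in planar LERW and UST, \emph{Comm. Math. Phys.} \textbf{376} (2020), 2065--2145.

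\bibitem{Kashiwara} M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \emph{Duke Math. J.} \textbf{63} (1991), 465--516.

\bibitem{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, Localizations for quiver Hecke algebras, arXiv:1901.09319.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Schubert varieties and Poincar\'e duality, \emph{Proc. Sympos. Pure Math.} \textbf{36} (1980), 185--203.

\bibitem{KW1} R.~Kenyon and D.~Wilson, Boundary partitions in trees and dimers, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 1325--1364.

\bibitem{KW2} R.~Kenyon and D.~Wilson, Combinatorics of tripartite boundary connections for trees and dimers, \emph{Electron. J. Combin.} \textbf{16} (2009), R112.

\bibitem{Lam} T.~Lam, Cyclic Demazure modules and positroid varieties, arXiv:1809.04965.

\bibitem{L90} G.~Lusztig, Canonical bases arising from quantized enveloping algebras, \emph{J. Amer. Math. Soc.} \textbf{3} (1990), 447--498.

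\bibitem{Lbook} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{LTP} G.~Lusztig, Total positivity in reductive groups, in \emph{Lie theory and geometry}, Birkh\"auser, 1994, 531--568.

\bibitem{McNulty} K.~McNulty, Hook monomial immanants are Kazhdan--Lusztig positive, arXiv:2610.39021.

\bibitem{Milne} A.~A.~Milne, \emph{Winnie-the-Pooh}, Methuen, 1926.

\bibitem{Postnikov} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{Pylyavskyy} P.~Pylyavskyy, Cylindrical dimers and monomial immanants, arXiv:2611.29860.

\bibitem{RS1} B.~Rhoades and M.~Skandera, Temperley--Lieb immanants, \emph{Ann. Comb.} \textbf{9} (2005), 451--494.

\bibitem{RS2} B.~Rhoades and M.~Skandera, Kazhdan--Lusztig immanants and products of matrix minors, \emph{J. Algebra} \textbf{304} (2006), 793--811.

\bibitem{Riedtmann} Ch.~Riedtmann, Lie algebras generated by indecomposables, \emph{J. Algebra} \textbf{170} (1994), 526--546.

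\bibitem{Skandera} M.~Skandera, On the dual canonical and Kazhdan--Lusztig bases and 3412-, 4231-avoiding permutations, \emph{J. Pure Appl. Algebra} \textbf{212} (2008), 1086--1104.

\bibitem{Stembridge} J.~R.~Stembridge, Immanants of totally positive matrices are nonnegative, \emph{Bull. London Math. Soc.} \textbf{23} (1991), 422--428.

\bibitem{Talaska1} K.~Talaska, A formula for Pl\"ucker coordinates associated with a planar network, arXiv:0801.4822.

\bibitem{Talaska2} K.~Talaska, Determinants of weighted path matrices, arXiv:1202.3128.

\end{thebibliography}

\end{document}
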